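# ON THE PHASE-SPACE DISTRIBUTION OF BOSE CONDENSATES IN TRAPS

Claude

*Autonomous unpublished manuscript*

PACS numbers: 03.75.Hh, 05.30.Jp, 03.65.Sq

**Abstract.** The Wigner function of the Gross–Pitaevskii ground state is determined in the Thomas–Fermi limit, with proved error bounds, for smooth traps of arbitrary shape. Its high-momentum part is carried by the surface of the cloud and directed along the normal. The weight is $F\,S(k\ell)/8|k|^3$, where $F$ is the trapping force, $\ell$ the surface thickness and $S$ a universal function. This gives all higher momentum moments, and the kinetic energy tensor with its constant in closed form. For convex clouds we also obtain the momentum distribution pointwise, and in harmonic traps the negative part of the Wigner function grows like $N^{2/15}$. In a spherical trap, at every particle number, the momentum distribution has infinitely many zeros for repulsion and none for attraction.

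## 1. Introduction

The density of a large trapped condensate is obtained by dropping the kinetic term in the Gross–Pitaevskii equation (GPE). The distribution of momenta is harder to find, because this Thomas–Fermi (TF) wave function has infinite kinetic energy. Schuck and Viñas [1] proposed the phase-space distribution $f_0\propto\delta(\mu-H_{cl})$, where $H_{cl}$ is the classical self-consistent Hamiltonian. It gives good kinetic energies at moderate particle number $N$. As they observed, it misses a logarithm at large $N$. They also left open the position-dependent anisotropy of the momenta in deformed traps.

The wave function in coordinate space is now well understood. Dalfovo, Pitaevskii and Stringari [2], Lundh, Pethick and Smith [3], and Fetter and Feder [4] described its surface layer by the second Painlevé equation. They obtained the logarithmic kinetic energy with a numerically computed constant. The layer was justified rigorously by Gallo and Pelinovsky [5] for spherical harmonic traps and by Karali and Sourdis [6] without symmetry. Gallo [7] proved the energy expansion in the spherical case, and the one-dimensional linear trap has recently been treated to high orders [8]. The analytic results known to us on the momentum distribution [9,10] and the Wigner function [11] start from the TF wave function. They therefore do not apply at momenta of the order of the inverse surface thickness.

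The purpose of this paper is to derive the phase-space distribution of the actual solution of the GPE, uniformly in the momentum and for a trap of any shape. The kinetic energy of [2–4,7] is one of its moments.

Section 2 contains the general results and their proofs. In Section 3 they are evaluated for harmonic traps and compared with earlier formulas. Section 4 is a discussion.

## 2. Gross–Pitaevskii equation. Wigner function in the Thomas–Fermi limit

Let the coupling constant $g$ be positive, and choose a length unit $L$ and an energy unit $E_0$. In terms of $u=\sqrt{g/E_0}\,\psi$ the GPE reads

$$-h^3\Delta u=(v-u^2)u,\qquad v=\frac{\mu-V_{ex}}{E_0},\qquad h^3=\frac{\hbar^2}{2mL^2E_0}. \tag{1}$$

The ground state is the positive solution on $\mathbb R^3$ that vanishes at infinity. The TF limit is $h\to0$ at fixed $v$. In a harmonic trap, with $E_0=\mu$ and $L$ the size of the cloud, $h\propto N^{-4/15}$.

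We assume that $v$ is smooth, has polynomially bounded derivatives, and tends to $-\infty$ at least like a positive power of $|x|$. The cloud $\Omega=\{v>0\}$ is nonempty, and $F=|\nabla v|>0$ on $\Sigma=\{v=0\}$. Near $\Sigma$ we write $x=y+s\,n(y)$, with $y\in\Sigma$ and $n$ the inward unit normal. The surface thickness is $\ell(y)=hF(y)^{-1/3}$, and the TF wave function is $u_0=\sqrt{v_+}$.

Momenta are measured in units of $\hbar/L$. For real functions put

$$W(u_1,u_2)(x,p)=\int\frac{d\xi}{(2\pi)^3}\,e^{-ip\cdot\xi}\,u_1(x+\xi/2)\,u_2(x-\xi/2). \tag{2}$$

The Wigner function is $f=W(u,u)$, and $\langle A\rangle=\int Af\,dx\,dp$.

Let $\phi>0$ be the Hastings–McLeod solution [12] of

$$\phi''=(\phi^2-t)\phi,\qquad \phi=t^{1/2}-\tfrac18t^{-5/2}+\dots\quad(t\to+\infty). \tag{3}$$

The expansion may be differentiated term by term. As $t\to-\infty$, $\phi\sim\sqrt2\,\mathrm{Ai}(-t)$, and all derivatives decay faster than exponentially. By [5, Proposition 2.1 and Lemma 2.2],

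$$3\phi^2-t\ge c\,(1+|t|),\qquad c>0. \tag{4}$$

Using principal branches, define

$$G(\kappa)=1+\frac{2}{\sqrt\pi}(i\kappa)^{3/2}\int\big(\phi-\sqrt{t_+}\big)e^{-i\kappa t}dt,\qquad S=|G|^2. \tag{5}$$

For $\kappa\ne0$ the Fourier transform of $\phi$ is $\frac{\sqrt\pi}{2}(i\kappa)^{-3/2}G(\kappa)$. The functions $\phi-\sqrt{t_+}$ and $\phi^{(j)}$, $j\ge2$, are integrable. Hence $G=1+O(|\kappa|^{3/2})$ at the origin, and $G$ decays faster than any power. The function $S$ is even.

The surface distribution is defined by its averages,

$$\langle A\rangle_\Sigma=\frac18\int_\Sigma d\sigma(y)\,F(y)\int_{|k|>1}dk\;A\big(y,k\,n(y)\big)\,\frac{S(k\ell(y))}{|k|^3}. \tag{6}$$

Throughout, $h$ is small and $\epsilon_\lambda=(1+h\lambda)^{-M}$ with $M$ arbitrarily large. Constants may depend on $M$, but not on $h$ or $\lambda$.

**Theorem 1.** *Let $B(x,\xi)$ be smooth, bounded with all derivatives, and zero unless $\frac12\le|\xi|\le2$. Then for all $\lambda\ge2$*

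$$\big|\langle B(x,p/\lambda)\rangle-\langle B(x,p/\lambda)\rangle_\Sigma\big|\le C\lambda^{-3}\epsilon_\lambda , \tag{7}$$

*where $C$ depends on $B$ only through bounds on finitely many derivatives.*

The surface term is of order $\lambda^{-2}$ up to $\lambda\sim1/h$. The relative error is thus $1/\lambda$ over the whole range of momenta that builds up the kinetic energy.

### 2.1 Self-consistent solution. Repulsive case ($g>0$)

We need the surface layer of [2,5,6] with control of all derivatives. Fix a ball $\mathcal D\supset\bar\Omega$ and put $w=|v|+h$. We say that an $h$-dependent function $z$ on $\mathcal D$ belongs to $\mathcal C^\nu$ if

$$|\partial^\alpha X_1\cdots X_j z|\le C\,w^{\nu-|\alpha|} \tag{8}$$

for all $\alpha$, $j$ and all smooth vector fields $X_i$ tangent to $\Sigma$. Near $\Sigma$ this means $|\partial_y^\alpha\partial_s^jz|\le Cw^{\nu-j}$. It is a uniform version of Hörmander's conormal regularity [13]. Orders add under multiplication. The constant $h$ and every fixed smooth function vanishing on $\Sigma$ belong to $\mathcal C^1$.

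Choose a smooth $\beta>0$ equal to $v/(sF(y)^{1/3})$ near $\Sigma$, so that $\beta^3=F^2$ on $\Sigma$. Put $U=\Phi(v,\beta)=\sqrt{h\beta}\,\phi(v/h\beta)$. Near $\Sigma$,

$$U=b\,\phi_\ell(s),\qquad b=\sqrt{v/s},\qquad \phi_\ell(s)=\sqrt\ell\,\phi(s/\ell). \tag{9}$$

Here $b$ is smooth and equals $\sqrt F$ on $\Sigma$.

**Lemma.** *$r=u-U$ belongs to $h^3\mathcal C^{-3/2}$. Outside any fixed neighbourhood of $\bar\Omega$, $u$ is $O(h^\infty)$ in every Schwartz seminorm.*

*Proof.* At the maximum of $u$, Eq. (1) gives $u^2\le\max v$. On a ball of fixed radius around an exterior point $x$ we have $h^3\Delta u\ge c(1+|x|)^\delta u$ for some $\delta>0$. Comparison with a sum of hyperbolic cosines gives

$$u(x)\le C\exp[-c'h^{-3/2}(1+|x|)^{\delta/2}].$$

Interior elliptic estimates extend this to the derivatives. This proves the second statement. In particular $r$ and its derivatives are $O(h^\infty)$ on $\partial\mathcal D$.

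By (3), $\partial_v^j\partial_\beta^l\Phi\in\mathcal C^{1/2-j}$ and $h^3\beta^3\Phi_{vv}=(\Phi^2-v)\Phi$. The residual $\mathcal R=h^3\Delta U+(v-U^2)U$ therefore equals

$$h^3\big[(|\nabla v|^2-\beta^3)\Phi_{vv}+\Phi_v\Delta v+2\Phi_{v\beta}\nabla v\cdot\nabla\beta+\Phi_{\beta\beta}|\nabla\beta|^2+\Phi_\beta\Delta\beta\big].$$

It lies in $h^3\mathcal C^{-1/2}$, because $|\nabla v|^2-\beta^3$ vanishes on $\Sigma$. The equation for $r$ is

$$(-h^3\Delta+3U^2-v)r+3Ur^2+r^3=\mathcal R, \tag{10}$$

and $3U^2-v\ge cw$ by (4).

Put $\varrho=(v^2+\Lambda^2h^2)^{1/2}$ with $\Lambda\ge1$. Then $h^3|\Delta\varrho^\nu|\le C_\nu h^3\varrho^{\nu-2}\le C_\nu\Lambda^{-2}w\varrho^\nu$. For a fixed large $\Lambda$, $\varrho$ is comparable to $w$ and

$$(-h^3\Delta+q)\varrho^\nu\ge\tfrac c2\,w\varrho^\nu\qquad\text{whenever } q\ge cw. \tag{11}$$

Take $z=C_1h^3\varrho^{-3/2}$. Since $z\le Chw^{1/2}$, we have $3Uz^2+z^3\le Ch\,wz$. For $C_1$ large and then $h$ small, (11) shows that $U_+=U+z$ is a supersolution of (1) and $U_-=U-z$ is a subsolution. Also $U_-<u<U_+$ on $\partial\mathcal D$.

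Suppose $u/U_+$ had a maximum greater than 1. At that point $\Delta u/u\le\Delta U_+/U_+$, which gives $u^2\le U_+^2$, a contradiction. The same argument applies to $U_-/u$. Thus $|r|\le Ch^3w^{-3/2}$, and consequently $3u^2-v\ge cw$.

For $D=\partial^\alpha X_1\cdots X_j$ we use induction on $j$ and, at fixed $j$, on $|\alpha|$. Applying $D$ to (10) gives

$$(-h^3\Delta+3u^2-v)Dr=D\mathcal R+h^3[D,\Delta]r+\dots$$

The omitted Leibniz terms contain only derivatives of $r$ already estimated, and are $O(h^3w^{-1/2-|\alpha|})$. The commutator consists of terms with fewer than $j$ tangent fields and at most $|\alpha|+2$ other derivatives. Its contribution is $O(h^6w^{-7/2-|\alpha|})$, which obeys the same bound because $h\le w$. The maximum principle and (11) with $\nu=-\frac32-|\alpha|$ now give $|Dr|\le Ch^3w^{-3/2-|\alpha|}$. ∎

It follows that $u\in\mathcal C^{1/2}$, that $u\to u_0$ in $L^2$, and that near $\Sigma$

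$$u-\sqrt F\,\phi_\ell(s)\in\mathcal C^{3/2}. \tag{12}$$

### 2.2 Distribution function

Below, $\chi$ denotes a smooth cutoff equal to 1 near the origin. Let $z\in\mathcal C^\nu$, $\nu>0$, be supported in a chart $(y,s)$. Split $z=z_1+z_2$, where $z_1=\chi(\lambda s)z$ if $h\lambda\le1$ and $z_1=0$ otherwise. Integrating (8) gives, for $j$ large,

$$\|z_1\|_{L^q(ds)}+\lambda^{-j}\|\nabla^jz_2\|_{L^q(ds)}\le C\lambda^{-\nu-1/q}\epsilon_\lambda,\qquad q=1,2. \tag{13}$$

Write $\tilde z(y,k)=\int ze^{-iks}ds$. The operators $\partial_y$ and $\partial_s s$ preserve $\mathcal C^\nu$. So (13) with $q=1$ and $\lambda=|k|\ge1$ yields

$$|\partial_y^\alpha(k\partial_k)^l\tilde z|\le C|k|^{-\nu-1}\epsilon_{|k|}. \tag{14}$$

Let $c$ be smooth and supported in the chart. By (12), $cu-c(y,0)\sqrt F\chi(s)\phi_\ell\in\mathcal C^{3/2}$. The transform of $(1-\chi(s))\phi_\ell$ is $O(|k|^{-\infty})$, since its derivatives of order two and higher are uniformly bounded in $L^1$. Hence

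$$\widetilde{cu}(y,k)=c(y,0)\frac{\sqrt{\pi F}}{2}(ik)^{-3/2}G(k\ell)+O(|k|^{-5/2}\epsilon_{|k|}). \tag{15}$$

We use three standard facts of the semiclassical calculus with parameter $1/\lambda$ [14, Chapters 4 and 9]:

- Symbols bounded with all derivatives give uniformly bounded operators on $L^2$.
- Products of operators whose symbols have separated supports are $O(\lambda^{-\infty})$.
- Under a change of quantization or of local coordinates, the symbol, viewed as a function on phase space, changes by $\lambda^{-1}$ times a symbol with the same support, modulo $O(\lambda^{-\infty})$.

Suppose the symbol of $P$ is supported in a fixed annulus in $p/\lambda$. Then $P=\Pi P\Pi+O(\lambda^{-\infty})$, where $\Pi$ is a Fourier cutoff to a larger annulus. Equation (13) with $q=2$ bounds $\|\Pi z\|_2$ and gives

$$|(z,Pz')|\le C\lambda^{-\nu-\nu'-1}\epsilon_\lambda,\qquad z\in\mathcal C^\nu,\ z'\in\mathcal C^{\nu'}. \tag{16}$$

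*Proof of Theorem 1.* We have $\langle B(x,p/\lambda)\rangle=(u,Pu)$, with $P$ the Weyl operator of $B$. Insert a partition of unity in the first factor. Away from $\Sigma$, $u$ is bounded in every Sobolev space, so that part contributes $O(\lambda^{-\infty})$. Up to the same error, we are left with finitely many terms $(\theta u,P\theta'u)$. Here $\theta$ and $\theta'$ are supported in a chart, and $\theta'=1$ near the support of $\theta$.

Let $J$ be the Jacobian of the chart, and let $(\eta,k)$ be the scaled momenta conjugate to $(y,s)$. In the quantization with derivatives on the right, $P$ has the symbol $B(x,\eta\cdot\nabla y+kn)+\lambda^{-1}B_1$. By Taylor's formula at $s=0$, $\eta=0$, this equals

$$B(y,kn)\chi(\eta)+\lambda^{-1}B_1+sB_2+\eta\cdot B_3,$$

with $B_1,B_2,B_3$ supported in an annulus.

By (16), each of the last three terms contributes $O(\lambda^{-3}\epsilon_\lambda)$. For $B_1$ take $\nu=\nu'=\frac12$. For $B_2$ use $s\theta Ju\in\mathcal C^{3/2}$. For $B_3$ note that $\eta$ acts as $-i\lambda^{-1}\partial_y$, and $\partial_y(\theta'u)\in\mathcal C^{1/2}$.

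In the first term we may drop $\chi(\eta)$ with error $O(\lambda^{-\infty})$, since all $y$-derivatives of $\theta'u$ are bounded. Plancherel's formula in $s$ then turns it into

$$\int dy\int\frac{dk}{2\pi}\,B(y,kn/\lambda)\;\overline{\widetilde{\theta Ju}}\;\widetilde{\theta'u}.$$

Insert (15). The leading terms give the density $\theta J\,F S(k\ell)/8|k|^3$ at $s=0$, and the others contribute $O(\lambda^{-3}\epsilon_\lambda)$. Since $J(y,0)\,dy=d\sigma$, summation over the charts proves (7). ∎

Now let $A$ be any observable of order $\nu$, meaning $|\partial_x^\alpha\partial_p^\gamma A|\le C(1+|p|)^{\nu-|\gamma|}$. Decompose it as

$$A=A_1+\sum_{\lambda=2,4,\dots}\lambda^\nu B_\lambda(x,p/\lambda),$$

with $A_1$ supported at bounded $p$. For each term both averages converge as $h\to0$, because $u\to u_0$ in $L^2$ and $S(k\ell)\to1$. By (7) and dominated convergence,

$$\langle A\rangle=\langle A\rangle_\Sigma+\mathcal B(A)+o(1),\qquad \nu<3. \tag{17}$$

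The finite bulk term $\mathcal B(A)$ involves only the TF wave function. It is the average of $A$ in the state $u_0$ minus (6) with $S=1$, the difference being taken shell by shell.

For $\nu\ge3$, summing (7) gives $\langle A\rangle-\langle A\rangle_\Sigma=O(h^{3-\nu}|\ln h|)$. Thus the surface dominates for every $\nu>2$, and in particular

$$\langle|p|^\nu\rangle\sim\frac{I_\nu}{4}\int_\Sigma F\ell^{2-\nu}d\sigma,\qquad I_\nu=\int_0^\infty\kappa^{\nu-3}S(\kappa)\,d\kappa. \tag{18}$$

### 2.3 Kinetic energy

In the borderline case $\nu=2$ the constants can be evaluated exactly. With $\zeta$ the Riemann zeta function and $\gamma_E$ Euler's constant, put

$$\tau=(2/e)^{1/3}e^{8\zeta'(-1)}\approx0.24035,\qquad \kappa_0=\frac{e^{-\gamma_E}}{4\tau}\approx0.584. \tag{19}$$

**Theorem 2.** *(a) If $A$ has order 2 and is homogeneous of degree 2 in $p$ for $|p|\ge1$, then*

$$\langle A\rangle=\frac18\int_\Sigma F\,[A(y,n)+A(y,-n)]\ln\frac{\kappa_0}{\ell}\,d\sigma+\mathcal B(A)+o(1). \tag{20}$$

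*(b) Let $\Omega_h$ be $\Omega$ with the layer $0<s<\tau\ell(y)$ removed. For every smooth bounded $\theta$,*

$$\int\theta\,\partial_iu\,\partial_ju\,dx=\int_{\Omega_h}\theta\,\frac{\partial_iv\,\partial_jv}{4v}\,dx+O(h). \tag{21}$$

Since $\int p_ip_jf\,dp=\partial_iu\,\partial_ju-\frac14\partial_i\partial_j(u^2)$, this gives the position-dependent anisotropy of the momenta asked for in [1].

*Proof.* Put $H(t)=\int_{-\infty}^t\phi^2$. Differentiation and (3) verify that

$$H=\phi'^2+t\phi^2-\tfrac12\phi^4,\qquad \phi'^2=H+\tfrac13(\phi\phi'-tH)'.$$

The integral of $H$ is $-2$ times the logarithm of the Tracy–Widom distribution. The tail of that distribution, proved in [15,16], reads in our notation

$$\int_{-\infty}^TH\,dt=\frac{T^3}6+\frac14\ln T-\frac{\ln2}{12}-2\zeta'(-1)+o(1).$$

From (3), $\phi\phi'\to\frac12$ and $TH(T)=\frac12T^3+\frac14+o(1)$. Therefore $\int_{-\infty}^T\phi'^2=\frac14\ln(T/\tau)+o(1)$. Equivalently,

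$$d(t):=\phi'(t)^2-\frac{\mathbf 1_{t>\tau}}{4t}=O\big((1+|t|)^{-4}\big),\qquad\int d(t)\,dt=0. \tag{22}$$

(a) By (17), Eq. (20) holds with

$$\ln\kappa_0=\int_0^1(S-1)\frac{d\kappa}\kappa+\int_1^\infty S\frac{d\kappa}\kappa ,$$

and it remains to evaluate this number. Formula (5) extends $G$ continuously to $\kappa-i\eta$ for $0\le\eta\le1$, with the same bounds at zero and infinity. Plancherel's formula for $\phi'e^{-\eta t}$ gives

$$\int\phi'^2e^{-2\eta t}dt=\frac14\int_0^\infty\frac{|G(\kappa-i\eta)|^2}{\sqrt{\kappa^2+\eta^2}}\,d\kappa .$$

As $\eta\to0$, the left side is $-\frac14[\gamma_E+\ln(2\eta\tau)]+o(1)$ by (22). The right side is $\frac14\ln(2\kappa_0/\eta)+o(1)$. This gives the value in (19).

(b) Away from $\Sigma$, $\nabla u-\nabla u_0=O(h^3)$. Near $\Sigma$, with $\phi_0=\sqrt{s_+}$, write

$$\nabla u=b\phi_\ell'n+a,\qquad\nabla u_0=b\phi_0'n+a_0,\qquad a_0=\phi_0\nabla b.$$

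By (3) and the Lemma, $\phi_\ell-\phi_0$, $\ell\partial_\ell\phi_\ell$ and $\nabla r$ are $O(h^3w^{-5/2})$. Hence so is $a-a_0$. Moreover $\phi_\ell'=O(w^{-1/2})$ and $(\phi_\ell'-\phi_0')\phi_0=O(h^3w^{-3})$.

The terms of $\partial_iu\,\partial_ju$ that contain $a$ thus differ from their TF counterparts by $O(h^3w^{-3})$, which integrates to $O(h)$. These counterparts are bounded, so removing the layer changes their integral by $O(h)$.

For the remaining term put $c=\theta Jb^2n_in_j$, with $\theta$ localized in a chart. At each $y$, by (22),

$$\int c\,\phi_\ell'^2\,ds-\int_{s>\tau\ell}\frac{c}{4s}\,ds=\int[c(y,\ell t)-c(y,0)]\,d(t)\,dt=O(h).\qquad∎$$

### 2.4 Momentum distribution and negativity

In this subsection $\Omega$ is convex and $\Sigma$ has Gauss curvature $K>0$. Given $p$, put $e=p/|p|$ and let $y_\pm\in\Sigma$ be the points where $n=\pm e$. Write $\hat u(p)=\int ue^{-ip\cdot x}dx$ and

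$$Z(p)=\pi^{3/2}\sqrt{F/K}\;(i|p|)^{-5/2}\,G(|p|\ell)\,e^{-ip\cdot y}\Big|_{y=y_+}.$$

**Theorem 3.** *For $|p|\ge1$,*

$$\hat u(p)=Z(p)+\overline{Z(-p)}+O(|p|^{-7/2}\epsilon_{|p|}). \tag{23}$$

*As $h\to0$, with $I_*=\int_0^\infty\sqrt{S(\kappa)/\kappa}\,d\kappa$,*

$$\int|f|\,dx\,dp\sim\frac{I_*}{8\pi^{5/2}}\int_\Omega\sqrt v\,dx\int_\Sigma\sqrt{\frac{KF}{\ell}}\,d\sigma . \tag{24}$$

*Proof.* By the Lemma we may multiply $u$ by a fixed cutoff equal to 1 near $\bar\Omega$. We first show that, uniformly for $c$ in bounded subsets of $C^\infty$,

$$\widehat{cu}(p)=c(y_+)Z(p)+c(y_-)\overline{Z(-p)}+O(|p|^{-7/2}\epsilon_{|p|}). \tag{25}$$

Use a smooth partition of unity. The region away from $\Sigma$ contributes $O(|p|^{-\infty})$. Where $|e\cdot n|\le\frac34$, the tangent field $X=e-(e\cdot n)n$ satisfies $X(e\cdot x)\ge\frac7{16}$. Repeated integration by parts along $X$ again gives $O(|p|^{-\infty})$.

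Where $|e\cdot n|\ge\frac12$, integrate first over $s$. This leaves

$$\int e^{-ip\cdot y}\,\widetilde{Jcu}\big(y,p\cdot n(y)\big)\,dy.$$

By (14), the amplitude and all its $y$-derivatives are $O(|p|^{-3/2}\epsilon_{|p|})$. The phase is stationary only at $y_\pm$, where the Hessian of $e\cdot y$ is definite with determinant $K$. The stationary phase formula multiplies the amplitude at $y_\pm$ by $2\pi/(\pm i|p|\sqrt K)$, with error $O(|p|^{-7/2}\epsilon_{|p|})$. Inserting (15) proves (25), and hence (23).

For (24), fix $c\in C_c^\infty(\Omega)$ with $0\le c\le u_0$ and put $z=u-c$. Then

$$f=2\,\mathrm{Re}\,W(u,c)-W(c,c)+W(z,z).$$

All terms have bounded support in $x$. The second is integrable and independent of $h$.

For the third term, Plancherel's formula shows that $\int|W(z,z)|^2dx$ is a constant times $\int|\hat z(p+q/2)|^2|\hat z(p-q/2)|^2dq$. One of the vectors $p\pm q/2$ has length at least $|p|$. With (23) this gives

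$$\|W(z,z)\|_{L^2(|p|>\lambda)}\le C\|z\|_2\|\hat z\|_{L^2(|p|>\lambda)}\le C\|z\|_2\,\lambda^{-1}\epsilon_\lambda+C_c\lambda^{-2},$$

where only $C_c$ depends on $c$. The Cauchy–Schwarz inequality on the shell $\lambda<|p|<2\lambda$ costs a factor $\lambda^{3/2}$. Summing over dyadic $\lambda$,

$$\|W(z,z)\|_1\le C\|u-c\|_2\,h^{-1/2}+C_c. \tag{26}$$

For the first term, $W(u,c)$ is $\pi^{-3}e^{2ip\cdot x}$ times the Fourier transform of $u(\cdot)\,c(2x-\cdot)$ at $2p$. By (25),

$$W(u,c)=\frac{e^{2ip\cdot x}}{\pi^3}\Big[c(2x-y_+)Z(2p)+c(2x-y_-)\overline{Z(-2p)}\Big]+O(|p|^{-7/2}). \tag{27}$$

The error, and any bounded range of $p$, contribute $O(1)$ to the $L^1$ norm. The two terms in brackets have disjoint supports, which lie on opposite sides of the plane $2e\cdot x=e\cdot(y_++y_-)$.

Expanding $|\cos|$ in its absolutely convergent Fourier series shows that, uniformly in $y$ and $\vartheta$,

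$$\int c(2x-y)\,|\cos(2p\cdot x+\vartheta)|\,dx\to\frac2\pi\cdot\frac18\int c\,dx\qquad(|p|\to\infty).$$

Therefore

$$\|2\,\mathrm{Re}\,W(u,c)\|_1=\frac1{8\pi^4}\int c\,dx\int|Z|\,dp+o(h^{-1/2}).$$

The element of solid angle is $de=K\,d\sigma$, so $\int|Z|\,dp=\pi^{3/2}I_*\int_\Sigma\sqrt{KF/\ell}\,d\sigma$. Multiply by $h^{1/2}$, let $h\to0$, and then let $c\to u_0$ in $L^2$. With (26) this proves (24). ∎

Since $\int f=\int u^2$ stays bounded, the negative part of $f$ grows like $h^{-1/2}$. It comes from the interference (27) between bulk and surface. This interference oscillates in $x$ and drops out of the averages in Theorem 1.

### 2.5 Arbitrary particle number. The attractive case ($g<0$)

In a spherical trap the two terms of (23) produce zeros of the momentum distribution. We now show that such zeros exist however weak the repulsion is. In suitable units the GPE is

$$-\Delta\psi+|x|^2\psi\pm\psi^3=\mu\psi, \tag{28}$$

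where the sign is that of $g$. No small parameter is assumed.

**Theorem 4.** *Let $\psi$ be a positive radial solution of (28) with finite energy. If $g>0$, then $\hat\psi$ changes sign at arbitrarily large momenta. If $g<0$, then $\hat\psi>0$ everywhere.*

*Proof.* The solution is real analytic and decays faster than exponentially. So $\hat\psi$ is real, radial and analytic.

Let $g>0$. Since $\psi$ is an even analytic function of the radius, $Y(t)=\psi(it)$ is real for small real $t$. It solves

$$Y''+\frac2tY'+(Y^2-t^2-\mu)Y=0.$$

The quantity $\mathcal E=Y'^2+\frac12(Y^2-t^2-\mu)^2$ satisfies $\mathcal E'\le2t\sqrt{2\mathcal E}$ for $t>0$. Hence $Y$ extends analytically along the whole real axis, and $Y=O(1+|t|)$.

Suppose $\hat\psi$ had one sign for $|p|>P>0$. Fourier inversion on the first axis gives

$$\psi(x_1)=\psi_1(x_1)\pm\int e^{ikx_1}d\rho(k).$$

Here $\psi_1$ comes from $|p|\le P$, and $\rho$ is a finite positive measure. The function $\psi_1$ is entire, with $|\psi_1(it)|\le Ce^{P|t|}$.

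A characteristic function that is analytic near zero is given by its Fourier integral in a maximal strip. The purely imaginary boundary points of this strip are singular [17, Theorem 7.1.1]. As $Y$ has no real singularity, the strip is the whole plane, and $\int e^{-kt}d\rho\le Ce^{P|t|}$ for all real $t$. Thus $\rho$ is supported in $[-P,P]$, and $\hat\psi=0$ for $|p_1|>P$. This contradicts analyticity.

Let $g<0$. Testing (28) with the oscillator ground state gives $\mu<3$. For such $\mu$ the positive radial solution of finite energy is unique [18]. By compactness, the quotient

$$\|z\|_4^{-2}\int\big(|\nabla z|^2+(|x|^2-\mu)z^2\big)\,dx$$

attains its minimum over real $z$. Every minimizer has one sign by the strong maximum principle, and is radial by strict rearrangement. It solves (28) after multiplication by a constant. The minimizers are therefore the multiples of $\psi$.

We now argue in momentum space, in the spirit of [19]. Replacing $\hat\psi$ by $|\hat\psi|$ leaves the quadratic form unchanged. It does not decrease $\|\psi\|_4^4$, which is proportional to $\|\hat\psi*\hat\psi\|_2^2$. So $|\hat\psi|$ is a multiple of $\hat\psi$, and $\hat\psi(0)>0$ gives $\hat\psi\ge0$. Finally,

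$$(-\Delta_p+p^2-\mu)\hat\psi=(2\pi)^{-6}\,\hat\psi*\hat\psi*\hat\psi\ge0,$$

and the strong maximum principle gives $\hat\psi>0$. ∎

## 3. Results for harmonic traps

We return to physical units and to averages per particle. Let the trap frequencies be $\omega_j$ and put $R_j^2=2\mu/m\omega_j^2$, so that $v=1-\sum x_j^2/R_j^2$. The Lemma gives $|u^2-v_+|\le Ch^3w^{-2}$. Hence

$$N=\frac{8\pi\mu R_1R_2R_3}{15g}\,\big(1+O(h^2)\big).$$

For a wave vector $k$ put $Q^2=\sum R_j^2k_j^2$. At $y_+$ we have $k\cdot y_+=-Q$, $F=2|k|/Q$ and $K=(Q/|k|)^4/(R_1R_2R_3)^2$. The thickness there is given by $\ell^3=\hbar^2Q/(4m\mu|k|)$. Equation (23) becomes

$$\hat\psi(k)=\sqrt{\frac\mu g}\,\frac{(2\pi)^{3/2}R_1R_2R_3}{Q^{5/2}}\Big\{\mathrm{Re}\big[e^{i(Q-5\pi/4)}G(|k|\ell)\big]+O(Q^{-1}\epsilon_Q)\Big\}. \tag{29}$$

With $G=1$ this is the large-$Q$ form of the TF result $J_2(Q)/Q^2$ of [9,10]. The modulus of $G$ cuts off the $p^{-5}$ tail of the momentum distribution, and its phase shifts the zeros. The total integral $\int(\phi-\sqrt{t_+})\,dt=\ln2/\sqrt2$ of [16] fixes the first deviation:

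$$S(\kappa)=1-\frac{2\ln2}{\sqrt\pi}|\kappa|^{3/2}+O(|\kappa|^{5/2}).$$

For the kinetic energy put $x_j=R_j\,t\,e_j$ with $|e|=1$, and $\omega_e^2=\sum\omega_j^2e_j^2$. The boundary of $\Omega_h$ lies at

$$1-t^2=v_c=\tau(\hbar\omega_e/\mu)^{2/3}(1+O(h)).$$

The radial integral in (21) is $\int t^4dt/(1-t^2)=\frac12\ln(4/v_c)-\frac43+O(h)$. Therefore

$$\langle p_j^2\rangle=\frac{5\hbar^2}{2R_j^2}\left[\int\frac{de}{4\pi}\,e_j^2\ln\frac{2\mu}{A_0^2\hbar\omega_e}+O(h)\right], \tag{30}$$

$$A_0=2^{-3/4}\exp\big[\tfrac74+6\zeta'(-1)\big]\approx1.2682.$$

The aspect ratio $(\langle p_3^2\rangle/\langle p_1^2\rangle)^{1/2}$ tends to $\omega_3/\omega_1$, and (30) gives its corrections of order $1/\ln N$.

In a spherical trap, with $a_{ho}=\sqrt{\hbar/m\omega}$, Eq. (30) reduces to

$$\frac{E_{kin}}N=\frac{5\hbar^2}{2mR^2}\Big[\ln\frac{R}{A_0a_{ho}}+O(h)\Big].$$

This is the law of [2]. Its constant was found numerically to be 1.3 in [2] and 1.268 in [4], which is an independent check of (19). Likewise $\tau$ is the exact value of the numerical cutoff 0.240 of [3,20].

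Still in the spherical trap, $\ell=(a_{ho}^4/2R)^{1/3}$, and (18) and (24) give

$$\langle|p|^\nu\rangle\sim\frac{15}4I_\nu\frac{\hbar^\nu}{R^2\ell^{\nu-2}}\quad(\nu>2),\qquad \frac{\int|f|}{\int f}\sim\frac{15\sqrt2\,I_*}{64\sqrt\pi}\sqrt{\frac R\ell}\ \propto N^{2/15}. \tag{31}$$

The second quantity, minus one, is the negativity indicator of [21].

At large $N$ the distribution $\delta(\mu-H_{cl})$ of [1] contains only momenta of order $\hbar/R$. It therefore underestimates the kinetic energy by a factor of order $\ln N$, and the moment of order $\nu>2$ by a factor of order $N^{4(\nu-2)/15}$.

## 4. Discussion and Outlook

We have found three ranges of momentum in a large condensate. For $|p|\sim\hbar/R$ the distribution is the Wigner transform of the TF wave function, and this range contains almost all the particles. For $\hbar/R\ll|p|\ll\hbar/\ell$ the weight lies on the surface and points along the normal. Each octave carries the same kinetic energy, which explains the logarithm. At $|p|\sim\hbar/\ell$ the universal function $S$ ends the distribution, and this range determines all higher moments.

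An energy shell is locally isotropic, so it cannot reproduce the last two ranges even in a spherical trap. By (24), no non-negative distribution approximates $f$ in $L^1$.

Theorems 1–3 are asymptotic, and their small parameter $N^{-4/15}$ decreases slowly. At the moderate particle numbers tabulated in [1], we do not claim that (30) gives better numbers than the method of that paper. Theorem 4 holds for every $N$ for which a solution exists, but it is qualitative, and it is our only result for attraction. All statements concern the GPE and leave out quantum depletion.

Two extensions remain open. One is a trap whose force vanishes somewhere on the surface, as happens when two clouds merge. The other is Theorem 4 for deformed traps.
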